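\documentclass{amsart}
\usepackage{amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Knots of small rational genus in lens spaces and the Heegaard Floer $d$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the $d$-invariant to write the rational genus of a simple knot in a lens space as a sum along a continued fraction. With this formula we classify the knots of rational genus less than $1/4$ in lens spaces. It follows that the optimal constant in the Calegari--Gordon theorem for lens spaces is $3/26$, and that it is $1/6$ for hyperbolic knots. As an application, lens space surgeries on hyperbolic knots in $L$-space homology spheres are integral.
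\end{abstract}

\maketitle

\section{Introduction}

The rational genus $\|K\|$ extends the Seifert genus to knots of finite order in homology. It can be arbitrarily small, and Calegari and Gordon \cite{CG} showed that a knot of very small rational genus is geometrically special. For a knot $K$ in a lens space, they proved that $\|K\|\geq 1/24$ unless $K$ lies on a Heegaard torus or on a Klein bottle \cite[Theorem 5.2]{CG}. Outside these two classes, the smallest value they knew was $9/38$, attained by the dual of the $19$-surgery on the $(-2,3,7)$-pretzel knot. This left open the optimal constant. We determine it by listing all knots of rational genus less than $1/4$ in all lens spaces.

Baker \cite{Ba06} proved that a knot in this range is one-bridge if its rational Seifert surface has connected boundary. Following work of Rasmussen \cite{Ras} and Hedden \cite{Hed}, Ni and Wu \cite{NW} used the $d$-invariant to show that simple knots minimize rational genus in their homology classes. Greene and Ni \cite{GN} found other minimizers, of rational genus at least $1/2$. Explicit lists are known when the surface is prescribed: Baker \cite{Ba11} treated once-punctured tori, and Greene, Liang and Luecke \cite{GLL} treated simple knots with planar surfaces. Here the genus, the number of boundary components and the order of the knot are unrestricted.

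We say that a knot in $L(p,q)$ has \emph{type} $(n_0,n_1)$ if its linking numbers with the cores of the two Heegaard solid tori are $\pm n_0/p$ and $\pm n_1/p$. A simple knot is determined by its linking number with either core. We can now state the classification.

\begin{theorem}\label{main}
Let $K$ be a knot in a lens space $Y$ with $0<\|K\|<1/4$. Then $K$ is simple and, up to a possibly orientation-reversing homeomorphism, one of the following holds:
\begin{itemize}
\item[(1)] $K$ is a torus knot;
\item[(2)] $K$ is a cable of a torus knot;
\item[(3)] $Y=L(3k,k\pm1)$ with $k\geq2$, $K$ has order $3$, and $\|K\|=\frac16$;
\item[(4)] $Y=L(12k+5,3k+2)$ with $k\geq2$, $K$ has type $(4k+2,3k+1)$, and $\|K\|=\frac{6k+1}{24k+10}$;
\item[(5)] $Y=L(12k+7,3k+1)$ with $k\geq1$, $K$ has type $(4k+2,3k+2)$, and $\|K\|=\frac{6k+3}{24k+14}$;
\item[(6)] $Y=L(19,7)$, $K$ has type $(8,7)$, and $\|K\|=\frac{9}{38}$;
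\item[(7)] $Y=L(21,8)$, $K$ has type $(9,9)$, and $\|K\|=\frac{3}{14}$;
\item[(8)] $Y=L(31,12)$, $K$ has type $(13,14)$, and $\|K\|=\frac{15}{62}$.
\end{itemize}
\end{theorem}

\begin{remark}
Knots with $\|K\|=0$ are covered by \cite[Theorem 5.2]{CG}. The knots in (1) and (2) are those of Lemma \ref{cable}, which gives their rational genus. Substitution in Theorem \ref{formula} shows that all the knots in (3)--(8) occur. We do not address the range $1/4\leq\|K\|<1/2$, where simplicity would imply the Berge conjecture.
\end{remark}

\begin{corollary}\label{constants}
If a knot $K$ in a lens space lies neither on a Heegaard torus nor on a Klein bottle, then $\|K\|\geq3/26$. Up to homeomorphism, equality holds for exactly one knot, a two-strand cable of a $(2,3)$-torus knot in $L(13,5)$. If $K$ is hyperbolic then $\|K\|\geq1/6$, and this is also sharp.
\end{corollary}

Passing to dual knots gives restrictions on Dehn surgery.

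\begin{corollary}\label{surgery}
Suppose that $p/q$-surgery on a hyperbolic knot of genus $g$ in an integer homology sphere $\Sigma$ is a lens space, where $p\geq2$. Then $p\leq4g+1$. If $\Sigma$ is an $L$-space, then $q=\pm1$.
\end{corollary}

For $\Sigma=S^3$, the bound $p\leq4g-1$ was conjectured by Goda and Teragaito \cite{GT} and proved by Baker \cite{Ba06}, and integrality follows from the cyclic surgery theorem \cite{CGLS}. Integrality for the Poincar\'e sphere is due to Caudell \cite{Cau}.

Our main tool is the following formula. Write $p/q=[b_1,\dots,b_r]$ as a Hirzebruch--Jung continued fraction, so that $\pm L(p,q)$ is surgery on a chain of unknots with framings $-b_i$ and consecutive linking numbers $+1$. Put $B(s)=\{s\}(1-\{s\})$, where $\{s\}$ is the fractional part of $s$.

\begin{theorem}\label{formula}
Let $K\subset L(p,q)$ be a simple knot with $\|K\|>0$. Let $\theta_i\in\Q/\Z$ be its linking number with the meridian of the $i$-th unknot, and put $\theta_0=\theta_{r+1}=0$. Then
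\[1+2\|K\|=\sum_{i=1}^r(b_i-2)B(\theta_i)+\sum_{i=0}^rB(\theta_{i+1}-\theta_i).\]
\end{theorem}

\subsection*{Organization}
Sections \ref{homological} and \ref{floer} collect background on lens spaces and Heegaard Floer homology. Section \ref{dformula} proves Theorem \ref{formula}. Section \ref{bridge} shows that the knots under consideration are simple. Section \ref{tools} divides the proof of Theorem \ref{main} into cases, which are treated in Sections \ref{two} and \ref{three}. Section \ref{applications} proves the corollaries.

\section{Homological preliminaries}\label{homological}

Throughout, $Y=V_0\cup_TV_1$ is a lens space of order $p\geq2$ with Heegaard torus $T$, and $m_i\in H_1(T)$ is the meridian of $V_i$. A \emph{torus knot} is a knot on $T$. Take meridian disks of $V_0$ and $V_1$ whose boundaries meet in $p$ points. A \emph{simple knot} is the union of an arc in each disk. Every nonzero homology class contains exactly one simple knot up to isotopy.

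Let $K\subset Y$ have order $n$. A \emph{rational Seifert surface} is a connected oriented surface in the exterior of $K$ whose boundary consists of coherently oriented parallel curves and meets the meridian $n$ times. We always take such a surface $F$ of maximal Euler characteristic, so that $F$ is incompressible, and put
\[\rho(K)=-\chi(F)/n,\qquad \|K\|=\tfrac12\max\{0,\rho(K)\}.\]
If $0<\rho(K)<1/2$, then $n\geq3$.

Linking with $K$ defines a homomorphism $\theta:H_1(T)\to\Q/\Z$, which determines $[K]$ and has image of order $n$. A \emph{lift} of $\theta$ is a homomorphism $H_1(T)\to\Q$ that reduces to $\theta$.

\subsection{A sequence of bases}\label{bases}
The meridians of the chain of unknots are represented by classes $v_1,\dots,v_r\in H_1(T)$ with
\[v_0=m_0,\qquad v_{i-1}+v_{i+1}=b_iv_i,\qquad v_{r+1}=m_1,\]
and consecutive $v_i$ form a basis. Put $d_i=v_{i+1}-v_i$, so that $d_i=d_{i-1}+(b_i-2)v_i$. Start from the basis $(v_0,d_0)$. Add the second vector to the first once, then the first to the second $b_1-2$ times, then the second to the first once, and so on. We obtain a sequence of bases
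\begin{equation}\label{sequence}
\beta_0=(m_0,d_0),\ \beta_1,\ \dots,\ \beta_N=(m_1,d_r).
\end{equation}
At each step one vector, the \emph{pivot}, is added to the other. Each $d_i$ serves as pivot once, and each $v_i$ with $1\leq i\leq r$ serves $b_i-2$ times.

\subsection{Torus knots and their cables}

\begin{lemma}\label{cable}
Suppose $[K]\neq0$. Let $\ell_0,\ell_1$ be lifts of $\theta$ with $\ell_i(m_i)=0$, and let $t_i>0$ generate the image of $\ell_i$. Write $\ell_0-\ell_1$ as $w\geq1$ times a primitive integral functional, let $\gamma$ generate its kernel, and put $h=|\ell_0(\gamma)|$. If $h\neq0,1$, then $\pm[K]$ is represented by a knot $C$ with
\begin{equation}\label{cablenorm}
\rho(C)=h+(w-1)|h-1|-t_0-t_1.
\end{equation}
Here $C$ is the torus knot $\gamma$ if $w=1$, and its $(w,\pm1)$-cable with respect to the framing given by $T$ otherwise.
\end{lemma}

\begin{proof}
Let $\eta:H_1(Y-C)\to\Q$ send the meridian of $C$ to $1$. Its restrictions to copies of $T$ on the two sides of $C$ vanish on $m_0$ and $m_1$ respectively, and they differ by intersection with $\pm w\gamma$. As $m_0$ and $m_1$ are independent, these restrictions are $\ell_0$ and $\ell_1$ up to a common sign. Hence $[C]=\pm[K]$.

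The exterior of $\gamma$ is Seifert fibered over a disk. The value of $|\eta|$ is $h$ on a regular fiber and $t_i$ on the core of $V_i$, which has multiplicity $h/t_i$. If $w>1$, then $|\eta|=w$ on the meridian of $\gamma$, so we can choose the sign of the cable to make $|\eta|=w|h-1|$ on the fiber of the cable space. The base of the cable space has orbifold Euler characteristic $1/w-1$. Since $\eta$ is nonzero on the Seifert fibers, it is proportional to the class of a fibration with horizontal fiber. Adding Euler characteristics gives (\ref{cablenorm}).
\end{proof}

\section{Preliminaries in Heegaard Floer homology}\label{floer}

We work over $\Z/2\Z$. A knot $K\subset Y$ is \emph{Floer simple} if $\widehat{HFK}(Y,K)$ has rank $p$. Simple knots are Floer simple, and a one-bridge Floer simple knot is simple \cite[Proposition 3.3]{Hed}.

\begin{theorem}[Ni--Wu {\cite[Theorem 1.1 and Section 5]{NW}}]\label{niwu}
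For every knot $K\subset Y$,
\[1+\rho(K)\geq\max_{\mathfrak s\in{\rm Spin^c}(Y)}\{d(Y,\mathfrak s+PD[K])-d(Y,\mathfrak s)\},\]
with equality if $K$ is Floer simple.
\end{theorem}

By conjugation symmetry, the right side does not depend on the orientation of $K$ or of $Y$.

Orient $Y$ as the boundary of the linear plumbing with weights $-b_i$, and let $\Lambda$ be the negative of its intersection lattice. Then $H_1(Y)=\Lambda^*/\Lambda$, the classes $v_i$ correspond to the dual basis, and the linking form is, up to sign, the pairing modulo $\Z$. The ${\rm Spin^c}$ structures are the classes of characteristic covectors modulo $2\Lambda$, and $\omega\in\Lambda^*$ acts by adding $2\omega$. By \cite{OSp},
\begin{equation}\label{plumb}
d(Y,\mathfrak s)=\max_{\xi\in\mathfrak s}\frac{r-|\xi|^2}{4}.
\end{equation}

The next lemma goes back to Rasmussen \cite{Ras} and Hedden \cite{Hed} for knots that generate homology.

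\begin{lemma}\label{floersimple}
If $\rho(K)<1$, then $K$ is Floer simple.
\end{lemma}

\begin{proof}
The extreme Alexander gradings of $\widehat{HFK}(Y,K)$ differ by $1+\rho(K)<2$ \cite{Ni}. So the summand over one ${\rm Spin^c}$ structure of $Y$ has the form $C_0\oplus C_1$, supported in two consecutive gradings. In a reduced model of the knot Floer complex, the vertical and horizontal differentials are maps $\partial_v:C_1\to C_0$ and $\partial_h:C_0\to C_1$. The relation $\partial^2=0$ gives $\partial_v\partial_h=0$ and $\partial_h\partial_v=0$. Both differentials have homology of rank one, so they have the same rank $s$ and $\dim C_0+\dim C_1=2s+1$. The two relations give $\dim C_0\geq2s$ and $\dim C_1\geq2s$. Hence $s=0$.
\end{proof}

\section{A $d$-invariant formula for the rational genus}\label{dformula}

Let $\langle s\rangle$ be the distance from $s$ to the nearest integer. The \emph{weight} of a basis $(a,b)$ of $H_1(T)$ is $\min\{\langle\theta(a)\rangle,\langle\theta(b)\rangle\}$.

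\begin{proposition}\label{weights}
For a simple knot $K$, the number $1+\rho(K)$ equals the sum $E$ of $B(\theta(\text{pivot}))$ over the steps of (\ref{sequence}). It also equals the sum of the weights of $\beta_0,\dots,\beta_N$.
\end{proposition}

The first assertion gives Theorem \ref{formula}.

\begin{proof}
Let $G$ be the plane graph formed by a row of polygons with $b_1,\dots,b_r$ sides, in which consecutive polygons share one edge. Their counterclockwise boundaries $P_i$ form a basis of the lattice of integral flows on $G$. This identifies the flow lattice with $\Lambda$, inside $\Z^{E(G)}$. Write $\xi_\Lambda$ for the orthogonal projection of $\xi$ to $\Lambda\otimes\Q$.

If $\xi\in\{\pm1\}^{E(G)}$, then $\xi_\Lambda$ is characteristic. It has minimal norm in its class, because $|\xi_\Lambda+2\nu|^2-|\xi_\Lambda|^2=|\xi+2\nu|^2-|\xi|^2\geq0$ for $\nu\in\Lambda$. By a theorem of Greene \cite[Section 3]{Gr}, every class contains such a $\xi_\Lambda$. Thus (\ref{plumb}) and Theorem \ref{niwu} give
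\[1+\rho(K)=\max_{\xi,\,\omega}\frac{|\xi_\Lambda|^2-|\xi_\Lambda+2\omega|^2}{4}=\max_\omega\sum_{e\in E(G)}\left(|\omega_e|-\omega_e^2\right),\]
where $\xi\in\{\pm1\}^{E(G)}$ and $\omega\in\Lambda^*$ represents $[K]$. Up to an overall sign, $\omega=\sum c_iP_i$ with $c_i\equiv\theta(v_i)$ modulo $\Z$. The coordinates $\omega_e$ are therefore congruent, up to sign, to the values of $\theta$ on the pivots. We have $|s|-s^2\leq B(s)$, with equality for $|s|\leq1$. Taking every $c_i$ in $[0,1)$ gives $|\omega_e|<1$ for all $e$. So the maximum is $E$.

For the second assertion we use the identity
\[B(x+y)+B(x-y)=2B(x)+2B(y)-2\min\{\langle x\rangle,\langle y\rangle\}.\]
It is immediate for $0\leq y\leq x\leq1/2$, and the general case follows by symmetry. Put $\Psi(x,y)=\frac12(B(x)+B(y)-B(x+y))$. Applied to $(x+y,y)$, the identity reads
\[B(y)=\min\{\langle x+y\rangle,\langle y\rangle\}+\Psi(x,y)-\Psi(x+y,y).\]
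Now sum over the steps. The function $\Psi$ is symmetric, and both $\Psi$ and the weight vanish at $\beta_0$ and $\beta_N$.
\end{proof}

\begin{example}
For $19/7=[3,4,2]$ and $(\theta_1,\theta_2,\theta_3)=\frac1{19}(8,5,12)$, the formula gives $E=28/19$. This recovers the value $\|K\|=9/38$ of \cite{CG}.
\end{example}

\section{Reduction to simple knots}\label{bridge}

\begin{proposition}\label{simple}
If $0<\rho(K)<1/2$, then $K$ is simple.
\end{proposition}

By Lemma \ref{floersimple}, it suffices to prove that $K$ is one-bridge. This is Baker's theorem \cite{Ba06} when $\partial F$ is connected. We give an argument for any number of boundary components.

\subsection{Scharlemann disks}
Let $S$ be an oriented surface in $Y$ that meets $K$ transversely in points labelled $1,\dots,t$ in order along $K$. Make $F$ transverse to $S$, with $\partial F$ meeting each of the corresponding $t$ meridians in $n$ points. These points inherit the labels. The two ends of an arc of $F\cap S$ have opposite signs. Since $\partial F$ is coherently oriented, the sign of an end depends only on its label. In particular, no arc joins two equal labels.

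A \emph{Scharlemann disk} of length $l\geq1$ is a disk in $F$ with the following properties. Its interior contains no arc of $F\cap S$. Its boundary alternates between $l$ arcs of $F\cap S$ and $l$ arcs of $\partial F$, called \emph{corners}. All the corners run along the same component of $K-S$. The second assertion of the next lemma is due to Hayashi and Motegi \cite{HM}.

\begin{lemma}\label{count}
Suppose that the $n$ arcs with an end labelled $x$ have both ends on $\partial F$. Cutting $F$ along them produces at least $n+\chi(F)$ disks. If $\Delta$ is one of these disks and every arc of $F\cap S$ in $\Delta$ has both ends on $\partial F$, then $\Delta$ contains a Scharlemann disk.
\end{lemma}

\begin{proof}
The cut surface has Euler characteristic $n+\chi(F)$, which gives the first assertion.

Relabel so that $x=t$. Give index $i\in\{0,\dots,t-1\}$ to a corner running from label $i$ to label $i+1$ modulo $t$. If $\Delta$ contains $s$ arcs in its interior, they cut it into $s+1$ disks. Traverse the boundaries of these disks in the direction of $\partial F$. Along an arc with labels $i<j<t$, the index passes from $i-1$ to $j$ on one side and from $j-1$ to $i$ on the other. Only the first is a strict increase. Along an arc with labels $i<t$, the index passes from $i-1$ to $0$ or from $t-1$ to $i$, and neither is a strict increase. So there are $s$ strict increases in all. One of the $s+1$ disks has none, and all its corners have the same index.
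\end{proof}

Let $a$ be a properly embedded arc in a solid torus $V$. A properly embedded disk in $H=V-\mathring N(a)$ is \emph{coherent of length $l$} if its boundary meets the annulus around $a$ in $l$ spanning arcs, all in the same direction. If an arc $e$ has its ends on this annulus, let $J_e$ be the knot obtained by closing $e$ with an unknotted arc in the ball $N(a)$.

\begin{lemma}\label{coherent}
Let $g$ be a coherent disk of length $l\geq1$. Then $a$ is boundary parallel. If $l\geq2$, then $g$ contains an arc $e$, joining two of its corners, for which $J_e$ is a core of $V$.
\end{lemma}

\begin{proof}
The manifold $H$ is irreducible and $g$ compresses its boundary. Adding a $2$-handle along the meridian of $a$ yields $V$, whose boundary is compressible. By the handle addition lemma \cite{Jaco}, $\partial V-a$ compresses in $H$. A compressing disk is either a meridian disk of $V$ or cuts off a ball containing $a$. In both cases, $V$ has a meridian disk $D_0$ disjoint from $a$. A coherent disk disjoint from $D_0$ lies in the exterior of an arc in a ball, so by homology it has length at most one.

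Remove the circles of $g\cap D_0$ by isotopy. If arcs remain, surger $g$ along an outermost subdisk of $D_0$. This gives two coherent disks whose lengths add up to $l$, and each meets $D_0$ in fewer arcs than $g$ does. Continuing with a disk of positive length, we reach a disk of length one. Hence $a$ is boundary parallel.

If $l=2$, shrinking $N(a)$ to $a$ turns $g$ into a properly embedded M\"obius band in $V$ with core $J_e$. The core of such a band is a core of $V$. If $l\geq3$, one of the two surgered disks has length at least two. By induction on $|g\cap D_0|$, it contains an arc as required. We may slide that arc into the part of the disk that comes from $g$.
\end{proof}

\subsection{A core that meets $F$ in few points}

\begin{lemma}\label{core}
Suppose that $0<\rho(K)<1$ and that $K$ is not a torus knot. Then some core $J$ of a Heegaard solid torus is disjoint from $K$ and meets $F$ in $k\leq n/2$ points, all of the same sign.
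\end{lemma}

\begin{proof}
Since $K$ is not a torus knot, thin position provides a Heegaard torus $T$ meeting $K$ such that no arc of $F\cap T$ is boundary parallel in $F$; see \cite[Lemma 4.4]{Gab}, \cite[Theorem 6.2]{Rieck} and \cite[Section 5]{CG}. Lemma \ref{count} gives a Scharlemann disk $f$, of length $l\geq2$. Its corners run along an arc $a$ in a Heegaard solid torus $V$. Let $\Gamma\subset T$ be the connected graph formed by the two ends of $N(a)$ and the arcs of $\partial f$ in $T$. We claim that there is an arc $e\subset F$, with ends on the annulus around $a$, for which $J_e$ is a core. In proving this we ignore $K-a$.

\medskip\noindent
\textit{Case 1: Every circle of $f\cap T$ in the interior of $f$ bounds a disk in $T-\Gamma$.} Innermost disk exchanges turn $f$ into a coherent disk in $V-\mathring N(a)$ without changing a collar of its boundary. Take the arc given by Lemma \ref{coherent} and slide it into this collar, which lies in $F$.

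\medskip\noindent
\textit{Case 2: Some circle does not.} Choose such a circle innermost in $f$. After disk exchanges, it bounds a disk $\Delta$ that misses $N(a)$ and has interior disjoint from $T$. Surgering $T$ along $\Delta$ produces a sphere $S$ that contains $\Gamma$ and meets $a$ only at its ends. As $\Gamma$ is connected, every circle in $S-\Gamma$ bounds a disk there. Further exchanges therefore make the interior of $f$ disjoint from $S$.

A neighborhood of $S\cup N(a)\cup f$ is now a twice-punctured lens space of order $l\geq2$. Since $Y$ is irreducible, its complement consists of two balls. The union of $N(a)$ with the ball bounded by $S$ is then a Heegaard solid torus. Its core is $J_e$, where $e$ is any arc of $\partial f$ in $T$.

\medskip
This proves the claim. Push $e$ off $F$ to its positive side. The boundary of $F$ meets the annulus around $a$ in $n$ parallel spanning arcs. Join the ends of $e$ by an arc that goes monotonically around this annulus in the shorter direction. It crosses at most $n/2$ of the spanning arcs, all in the same sense. Pushing it out of $N(K)$ gives $J$.
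\end{proof}

\begin{proof}[Proof of Proposition \ref{simple}]
Torus knots are one-bridge, so we may take $J$ and $k$ as in Lemma \ref{core}. The hypothesis gives
\begin{equation}\label{slack}
n+\chi(F)>n/2\geq k.
\end{equation}
Let $V=Y-\mathring N(J)$ and $F^\circ=F\cap V$. Choose a meridian disk $D$ of $V$ whose boundary meets $\partial F^\circ$ minimally. Minimize first $|D\cap K|$ and then $|D\cap F^\circ|$. The disk $D$ meets $K$, because $K$ does not lie in a ball.

By minimality, no circle of $D\cap F^\circ$ bounds a disk in $F^\circ$. Nor does one bound a disk in $D-K$. Indeed, it would then bound a disk in $F$ meeting $J$ algebraically zero times, and such a disk lies in $F^\circ$.

All points of $\partial D\cap\partial F^\circ$ have the same sign. Suppose that the ends with some label $x$ have this sign too. Then the arcs at $x$ have both ends on $\partial F$. By Lemma \ref{count} and (\ref{slack}), they cut off a disk of $F$ that misses $J$, and this disk contains a Scharlemann disk $f$. Tube $D$ along the corresponding arc of $K$ and compress along $f$. The result is a meridian disk that meets $K$ in two fewer points, a contradiction. Consequently every arc of $D\cap F^\circ$ joins $\partial N(K)$ to $\partial D$.

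Thus each point of $D\cap K$ is the center of a star of $n$ arcs running to $\partial D$. Choose a center $x$ and a complementary region of its star that together maximize the number of centers in the region. This region contains all the other centers, since a center in a different region would give a larger number. The remaining $n-1$ regions form a rectangle $R$, which meets $F^\circ$ exactly in the $n$ arcs at $x$.

Remove from $V$ a neighborhood of the union of $R$ and the meridian disk of $K$ at $x$. What remains is a Heegaard solid torus $V'$. The knot $K$ meets $V'$ in one arc $\tau$, and meets the other solid torus in a boundary parallel arc. The surface $F\cap V'$ is $F^\circ$ cut along $n$ arcs. Its Euler characteristic $\chi(F)-k+n$ is positive, so it has a disk component. Every component adjoins one of the arcs, and hence runs along $\tau$. So this disk is coherent of positive length. By Lemma \ref{coherent}, $\tau$ is boundary parallel and $K$ is one-bridge.
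\end{proof}

\section{Organization and main tools for the proof of Theorem \ref{main}}\label{tools}

From now on $0<\rho=\rho(K)<1/2$. Then $K$ is simple, and $1+\rho$ is the total weight of (\ref{sequence}). We recognize cases (1) and (2) as follows. If a knot $C$ from Lemma \ref{cable} has $\rho(C)=\rho$, then $C$ is simple by Proposition \ref{simple}, and so $K$ is isotopic to $C$.

\subsection{Carries}
Let $\lambda_j$ be the lift of $\theta$ whose values on $\beta_j$ lie in $(-\frac12,\frac12]$. Call the $j$-th step a \emph{carry} if $\lambda_j\neq\lambda_{j-1}$, and let $c$ be the number of carries. We have $\lambda_0(m_0)=0$ and $\lambda_N(m_1)=0$, so $c\geq1$. Let $t_0,t_1>0$ generate the images of $\lambda_0,\lambda_N$. Unless stated otherwise, we apply Lemma \ref{cable} with $\ell_0=\lambda_0$ and $\ell_1=\lambda_N$.

Mark $\beta_j$ with $+$ if its two values have the same sign, with $-$ if they have opposite signs, and with $0$ if one of them vanishes. A step that is not a carry takes $+$ to $+$, and takes $0$ to $0$ or $+$. A carry takes $+$ to $-$, since the values $(\frac12,\frac12)$ do not occur when $n\geq3$. When describing a basis below, we change the signs of its vectors so that their values are nonnegative.

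At a carry, let $y$ be the value of the pivot, and let $x$ and $x'$ be the other values before and after the step. Then
\begin{equation}\label{carry}
x+y+x'=1,\qquad 0<x,y,x'\leq\tfrac12.
\end{equation}
Let $\lambda$ be the lift on either side of the carry. Let $\phi$ be the integral functional that is $0$ on the pivot and $1$ on the other basis vector on that side. Then the lift on the opposite side is $\lambda-\phi$.

\subsection{Runs}
The carries cut (\ref{sequence}) into $c+1$ \emph{runs}. The first run consists of $0$'s followed by $+$'s, and the last consists of $-$'s followed by $0$'s. Each \emph{middle} run consists of $-$'s, possibly some $0$'s, and then $+$'s.

Call a middle run \emph{degenerate} if it contains a $0$. Its last $-$ and its first $+$ then both have values $\{z,z\}$, where $z$ generates the image of its lift. In a nondegenerate middle run, these two bases are $\{U,Z\}$ and $\{V,Z\}$, where $Z=U+V$. We write their values as $u$, $v$ and $z=u+v$. In both cases, moving from this turning point toward either end of the run repeatedly adds one basis vector to the other.

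Along a string of $+$'s, the weight of each new basis equals the increase in the sum of the two values. So the string has total weight equal to the sum of its last two values minus the larger of its first two. The same holds for a string of $-$'s read backwards. Write $\sigma,\sigma'$ for the sums of the values of the bases adjacent to carries. The first or last run then has weight $\sigma-t_i$, and a middle run has weight $\sigma+\sigma'-2z$. By (\ref{carry}), each such sum is at least $1/2$, and the two sums at a carry add up to $1+y$. Therefore
\begin{equation}\label{total}
1+\rho=c+\sum_{\text{carries}}y-2\sum_{\text{middle runs}}z-t_0-t_1.
\end{equation}

Let $y_1,y_2$ be the pivot values at the first and last carries, and put $\e_1=y_1-t_0$ and $\e_2=y_2-t_1$. Since $t_0$ divides $y_1$ and $t_1$ divides $y_2$,
\begin{equation}\label{gap}
\e_i=0\quad\text{or}\quad\e_i\geq y_i/2.
\end{equation}

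\begin{lemma}\label{bound}
Suppose that the first carry is followed by a nondegenerate middle run, labelled so that $u$ is on the side of this carry. Then $2z-\e_1\leq(2+4v)/3$. The symmetric statement holds at the last carry.
\end{lemma}

\begin{proof}
In (\ref{carry}), $t_0$ divides $x$ and $y$, so $3t_0\leq y+2(1-y-x')$. The smaller of $y,x'$ is at least $u$, and the larger is at least $z$. Hence $3(2z-\e_1)\leq2+6z-4y-2x'\leq2+4z-4u$.
\end{proof}

If $c=1$, then $\rho=y_1-t_0-t_1$. Lemma \ref{cable} applies with $w=1$ and $h=y_1$, so $K$ is a torus knot. Table \ref{cases} summarizes all the cases. The description above is symmetric under reversing the sequence, and we use this freely.

\begin{table}[h]
\begin{tabular}{c|c|c|c}
Carries & Main tools & Outcome in Theorem \ref{main} & Proved in\\ \hline
$c=1$ & Lemma \ref{cable} & (1) & Section \ref{tools}\\
$c=2$, degenerate & Equation (\ref{total}) & (3) & Section \ref{degenerate}\\
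$c=2$, nondegenerate & Lemmas \ref{cable} and \ref{bound} & (1), (2), (4)--(8) & Section \ref{nondegenerate}\\
$c=3$ & Lemmas \ref{cable} and \ref{bound} & (2) & Proposition \ref{c3}\\
$c\geq4$ & Weights of runs & none & Proposition \ref{c4}
\end{tabular}
\medskip
\caption{The cases in the proof of Theorem \ref{main}.}\label{cases}
\end{table}

\section{Sequences with two carries}\label{two}

When $c=2$, equation (\ref{total}) becomes
\begin{equation}\label{c2}
\rho=1+y_1+y_2-2z-t_0-t_1=1-2z+\e_1+\e_2.
\end{equation}
In particular $z>1/4$. Let $\lambda$ be the lift on the middle run, and write $\lambda_0=\lambda-\phi_1$ and $\lambda_N=\lambda-\phi_2$.

\subsection{The degenerate case}\label{degenerate}
All values in the middle run are multiples of $z$, so they equal $0$ or $z$. Thus $y_1=y_2=z$, and $t_0=t_1$ generates the group spanned by $z$ and $1$. This gives $t_0=t_1=1/n$ and $\rho=1-2/n$. Hence $n=3$ and $z=\rho=1/3$.

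Choose a basis $O,W$ with $\lambda(O)=1/3$ and $\lambda(W)=0$. Suppose that the basis at an end of the middle run consists of the pivot $P$ and a vector $P'$. The corresponding meridian is $\pm(2P+P')$, since $\lambda$ and $\phi_i$ both equal $1$ on $2P+P'$. So up to sign $m_0=3O+iW$ and $m_1=3O+jW$, with $i,j$ prime to $3$. After a change of basis $i=1$, and then $m_1=jm_0-3(j-1)O$. Therefore $Y=\pm L(3k,k\pm1)$ with $k=|j-1|$. We have $k\geq2$, because the simple knots in $L(3,1)$ are cores. This is \textbf{Item (3)}.

\subsection{The nondegenerate case}\label{nondegenerate}
Let $U$ be on the side of the first carry, and write a functional as the pair of its values on $U$ and $V$. Since $2z>1/2$, the first basis of the middle run is $\{U,Z+kU\}$ or $\{Z+kU,Z+(k+1)U\}$ for some $k\geq0$. The first carry therefore has one of the following forms.
\[
\begin{array}{c|c|c|c|c}
\text{form}&\text{pivot}&y_1&\phi_1&\e_1=0\text{ if and only if }y_1\text{ divides}\\ \hline
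A&U&u&(0,1)&1-z\\
B_k\ (k\geq0)&Z+kU&z+ku&(1,-k-1)&1-u\\
C_k\ (k\geq1)&Z+kU&z+ku&(-1,k+1)&1+u
\end{array}
\]
The forms of the second carry are obtained by exchanging $U$ and $V$. For the following pairs of forms, we compute the data of Lemma \ref{cable} from $\lambda_0-\lambda_N=\phi_2-\phi_1$.
\begin{equation}\label{cabletable}
\begin{array}{c|c|c|c|c}
\text{forms}&w&\gamma&h&1+y_1+y_2-2z\\ \hline
(A,A)&1&Z&1-z&1-z\\
(B_k,A)&k+1&U&1-u&1+(k-1)u\\
(C_1,A)&2&Z&1-z&1\\
(B_0,B_0)&2&Z&z&1\\
(C_k,B_0)&k&U&1+u&1+ku
\end{array}
\end{equation}
In every row the last entry equals $h+(w-1)|h-1|$. By (\ref{cablenorm}) and (\ref{c2}), $K$ is a torus knot or a cable of one.

Up to symmetry, three cases remain. In them we use that $m_0$ and $m_1$ span the kernels of $\lambda-\phi_1$ and $\lambda-\phi_2$. We also use that $K$ has type $(py_1,py_2)$ when $\e_1=\e_2=0$.

\medskip\noindent
\textit{Case 1: $(C_k,A)$ with $k\geq2$.} Lemma \ref{bound} gives $2z-\e_2\leq(2+4u)/3$. Together with $2z-\e_2\leq2z$, this yields $4(2z-\e_2)\leq2+4u+2z$. If $\e_1>0$, then $\e_1\geq z/2+u$ by (\ref{gap}), and $\rho\geq1/2$. So $\e_1=0$, and $1+u=jy_1$ for an integer $j$. As $y_1\leq1/2$ and $z>1/4$, we have $j=3$, that is,
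\[1=(3k+2)u+3v.\]
If $\e_2>0$, then $\rho\geq1-2z+v/2=1-(3z+u)/2\geq1/2$. So $\e_2=0$, and $1=u+bv$ for an integer $b$. The two equations give $(3k+1)u=(b-3)v$, so $b\geq4$. The inequality $z>1/4$ gives $3u>(b-4)v$, and hence $3(b-3)>7(b-4)$. Therefore $b=4$, and
\[u=\frac1{12k+5},\quad v=\frac{3k+1}{12k+5},\quad m_0=(3k+2)U+3V,\quad m_1=U+4V.\]
Since $m_0=(3k+2)m_1-(12k+5)V$, this is \textbf{Item (4)}.

\medskip\noindent
\textit{Case 2: $(B_k,B_0)$ with $k\geq1$.} Suppose $\e_1>0$. If also $\e_2>0$, then $\rho\geq1-z\geq1/2$. If $\e_2=0$, then $z$ divides $1-v>z$, so $1-v\geq2z$ and $\rho\geq1-(3z-u)/2\geq1/2$. Hence $\e_1=0$, and $1-u=jy_1$ with $j=2$ or $3$.

\smallskip\noindent
\textit{Subcase 2a: $j=2$.} Here $m_0=(2k+3)U+2V$. The lift $\ell_0=\lambda-(-1,k+2)$ also vanishes on $m_0$, and its image is generated by $t_0+u$. Apply Lemma \ref{cable} to $\ell_0$ and $\lambda_N$. We get $w=k+1$, $\gamma=U$ and $h=1+u$, so $\rho(C)=1+ku-t_0-t_1=\rho$. Thus $K$ is a cable of a torus knot.

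\smallskip\noindent
\textit{Subcase 2b: $j=3$.} Now $z<1/3$, so $\e_2>0$ would give $\rho\geq1-3z/2>1/2$. Hence $z$ divides $1-v$. As $2z<1-v<4z$, we get $1-v=3z$. Solving,
\[u=\frac1{12k+7},\quad v=\frac{3k+1}{12k+7},\quad m_0=(3k+4)U+3V,\quad m_1=3U+4V.\]
Since $m_0=(12k+7)Z-(3k+1)m_1$, this is \textbf{Item (5)}.

\medskip\noindent
\textit{Case 3: Both carries have form $B$ or $C$, with positive subscripts.} Then $1\geq y_1+y_2\geq3z$. If some $\e_i>0$, then $\rho>1-3z/2\geq1/2$. So $\e_1=\e_2=0$. The first condition reads $1=au+jv$, where $a=j(k+1)+1$ with $j\geq2$ for $B_k$, and $a=j(k+1)-1$ with $j\geq3$ for $C_k$. Thus $a\geq5$, and $a$ is odd if $j=2$. Similarly $1=j'u+bv$ with $b\geq5$, and $b$ is odd if $j'=2$. The meridians are $m_0=aU+jV$ and $m_1=j'U+bV$.

The inequality $z>1/4$ gives $(a-4)u<(4-j)v$ and $(b-4)v<(4-j')u$. So $j,j'\leq3$ and
\[(a-4)(b-4)<(4-j)(4-j').\]
Up to symmetry there are three solutions, which give \textbf{Items (6)--(8)}:
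\[
\begin{array}{c|c|c|c|c}
(a,j;b,j')&(u,v)&(y_1,y_2)&\pm Y&\rho\\ \hline
(5,2;5,3)&(3/19,2/19)&(8/19,7/19)&L(19,7)&9/19\\
(5,2;5,2)&(1/7,1/7)&(3/7,3/7)&L(21,8)&3/7\\
(5,2;7,2)&(5/31,3/31)&(13/31,14/31)&L(31,12)&15/31
\end{array}
\]

\section{Sequences with three or more carries}\label{three}

\begin{proposition}\label{c3}
If $c=3$, then $K$ is a two-strand cable of a torus knot and $\rho>3/10$.
\end{proposition}

\begin{proof}
Let $y$ be the pivot value at the middle carry, and let $z_1,z_2$ belong to the two middle runs. By (\ref{total}),
\[\rho=2+y-(2z_1-\e_1)-(2z_2-\e_2).\]
If some $z_i\leq y$, then $\rho\geq1-y\geq1/2$. So $y<z_1,z_2$, and both runs are nondegenerate. Label them so that $v_i$ is on the side of the middle carry. The only value less than $z_i$ on that side is $v_i$, so $v_1=v_2=y$. Call this value $v$.

Equation (\ref{carry}) now reads $1=z_1+z_2+\kappa v$ for an integer $\kappa\geq1$. Hence $\rho=(2\kappa+1)v+\e_1+\e_2$. Lemma \ref{bound} gives $\rho\geq(2-5v)/3$, so $v>1/10$. Therefore
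\[\kappa=1,\qquad \tfrac1{10}<v<\tfrac16,\qquad \rho=3v+\e_1+\e_2>\tfrac3{10}.\]
We have $z_i\geq1/2-v$, so $z_i+u_i\geq1-3v>1/2$. Thus the basis next to each outer carry is $\{U_i,Z_i\}$.

Suppose that the first pivot is $Z_1$. If $\e_1>0$, then $\rho\geq1/4+5v/2>1/2$. So $z_1$ divides $1-u_1$, and since $z_1>1/3$ we have $1-u_1=2z_1$. Then $z_1=(1+v)/3$, and $z_1\geq1/2-v$ gives $v\geq1/8$. It follows that
\[u_2=\frac{2-7v}{3}>\frac5{18}>\frac{11v-1}{3}=1-z_2-u_2.\]
The number on the right is the third value at the last carry, so $t_1$ divides it. It is smaller than $y_2$, so $\e_2>0$. Hence $\rho\geq3/8+5/36>1/2$, a contradiction. By symmetry, the outer pivots are $U_1$ and $U_2$.

At the middle carry the pivot is $V$ and $Z_2=-(Z_1+V)$, so $U_2=-U_1-3V$. Let $\lambda$ be the lift on the first middle run. In the basis $U_1,V$ we find
\[\lambda_0=\lambda-(0,1),\qquad\lambda_N=\lambda-(1,0)-(-3,1).\]
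Lemma \ref{cable} applies with $w=2$, $\gamma=V$ and $h=1-v$, and gives $\rho(C)=1-t_0-t_1$. This equals $\rho$, because $u_1+u_2=1-3v$.
\end{proof}

\begin{proposition}\label{c4}
The case $c\geq4$ does not occur.
\end{proposition}

\begin{proof}
For the first or last run, $\sigma\geq\max\{2t_i,1/2\}$, so its weight $\sigma-t_i$ is at least $1/4$. For a middle run, $\sigma+\sigma'\geq\max\{3z,1\}$, so its weight $\sigma+\sigma'-2z$ is at least $1/3$. With at least three middle runs, $1+\rho\geq3/2$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Proofs of the corollaries}\label{applications}

\begin{proof}[Proof of Corollary \ref{constants}]
By \cite[Theorem 5.2]{CG}, $\rho>0$. Suppose that $\rho\leq3/13$. As $K$ is not a torus knot, the preceding sections show that $c=2$ and that the middle run is nondegenerate. If $y_i\geq z$ then $\e_i=0$, since otherwise $\rho\geq1-3z/2\geq1/4$.

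The forms $(A,A)$ and $(B_0,A)$ give torus knots by (\ref{cabletable}). So does $(B_0,B_0)$: there $t_0=h$, so $\gamma$ is a core and its cables lie on a Heegaard torus. We may therefore assume that the first carry has form $B_k$ or $C_k$ with $k\geq1$. As in Case 3 above, $1=au+jv\geq5u+2v=2z+3u$. With (\ref{c2}) and Lemma \ref{bound}, this gives
\[\rho\geq\max\left\{3u,\frac{1-4u}{3}\right\}\geq\frac3{13}.\]
Equality forces $u=1/13$, $v=4/13$ and $\e_2=0$, so the forms are $(B_1,A)$. Then $m_0=5U+2V$ and $m_1=U+3V$. Thus $Y=\pm L(13,5)$, and $K$ is a two-strand cable of the $(2,3)$-torus knot $U$. Conversely, Lemma \ref{cable} shows that this cable has $\rho=3/13$. Its exterior contains an essential torus, so it is not a torus knot, and $L(13,5)$ contains no Klein bottle.

A hyperbolic knot with $\|K\|<1/4$ is in one of the cases (3)--(8), so $\|K\|\geq1/6$. For sharpness we use examples from \cite{Ba11}. The $(-3,-3+1/k)$-surgery on a Whitehead link of the appropriate handedness is a lens space. The core of the first surgery has order $3$ and has a once-punctured torus as a rational Seifert surface. It is hyperbolic for large $k$ by Thurston's Dehn surgery theorem.
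\end{proof}

\begin{proof}[Proof of Corollary \ref{surgery}]
The dual knot $K$ is hyperbolic, generates the first homology of the lens space, and has $\rho=(2g-1)/p$. If $\rho<1/2$, then $K$ is in case (4), (5), (6) or (8) of Theorem \ref{main}. These give $p=4g+1$ in case (4) and $p=4g-1$ in the others. If $\rho\geq1/2$, then $p\leq4g-2$.

Now let $\Sigma$ be an $L$-space, and suppose $|q|\geq2$. An $L$-space surgery satisfies $|p/q|\geq2g-1$. This is \cite[Corollary 1.4]{OSr} for $S^3$, and the proof is the same in any $L$-space homology sphere; see also \cite{RR}. The inequality is strict because $p/q$ is not an integer. So $\rho<1/|q|$, and $K$ is again in case (4), (5), (6) or (8). In each of these $\rho>1/3$, so $|q|=2$. The self-linking number of the dual knot then satisfies
\[2\,{\rm lk}(K,K)=\pm1/p\in\Q/\Z.\]

In all four cases $\e_1=\e_2=0$, so the two pivots represent the two cores. The functionals $\phi_1,\phi_2$ are, up to sign, intersection with these pivots. By the proof of Lemma \ref{cable}, $\pm[K]$ is therefore the sum or difference of the cores. If $K$ has type $(n_0,n_1)$, it follows that $2(n_0\pm n_1)\equiv\pm1\pmod p$. This is false in cases (6) and (8). In cases (4) and (5) we have $3n_0\equiv\pm1$ and $4n_1\equiv\pm1$, so multiplying by $6$ shows that $p$ divides one of $1,5,7,13$. This contradicts $p\geq19$.
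\end{proof}

\end{document}
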